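# Hadronic Radiation Patterns as a Complete Probe of Colour in Vector Boson Fusion and Other Hard Processes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how much of the colour state of a hard process is encoded in its soft radiation. For any process containing a quark line, and any number of colours $N\ge3$, we prove that the unpolarised tree-level antenna patterns determine the real part of the colour density matrix and nothing else. The number of soft gluons required grows linearly with the number of hard partons. For $qq'\to qq'b\bar b$, the channel of vector boson fusion with $H\to b\bar b$, one, two and three gluons measure exactly 10, 20 and 21 of the 21 real parameters. We also give closed forms for the one-gluon patterns of the gluon-exchange backgrounds with forward jets. These explain the signal-to-background ratios previously found numerically.

## 1 Introduction

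Soft particles emitted between jets remember how colour was exchanged in the hard collision. The proposal to use them as a 'partonometer' goes back to the early work on QCD coherence [1, 2]. Khoze, Stirling and Williams [3] applied it to Higgs production by vector boson fusion, with $H\to b\bar b$. They compared the one-gluon antenna pattern of the signal with those of the backgrounds, evaluating the QCD $b\bar b+2$ jet patterns numerically in a representative configuration. The ratio of signal to background varied between 0.03 and 2.3.

Much has since been learned about the radiation from a given colour state. Jet vetoes in Higgs plus two jet production have been resummed [4], with non-global logarithms at $N=3$ [5] and with super-leading logarithms [6]. Amplitude-level showers predict differential patterns at full colour [7, 8]. Squared soft currents are known for two [9], three [10] and four gluons [11]. Observables such as jet pull [12] and the colour ring [13] separate two specified colour hypotheses, the latter optimally in a one-gluon approximation.

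Here we solve the inverse problem, in which the radiation is given and the colour state is unknown. The closest work we know is that of Liu, Liu and Zhang [11]. They classify the colour operators in squared currents through four gluons and prove a selection rule at all multiplicities. They also show that dipoles generate the algebra of invariant operators on quarks and antiquarks. However, a pattern gives access only to linear combinations of the operators that occur in it, and not to their products. To our knowledge, this linear span has not been determined for general hard processes.

Consider massless hard partons in distinct directions, with gauge group $SU(N)$, $N\ge3$. Counting all partons as outgoing, let there be $n_q\ge1$ quarks, $n_q$ antiquarks and $n_g$ gluons, so that there are $m=n_q+n_g$ colour lines. Let $\rho$ be the normalised, spin-summed colour density matrix, and $\mathrm{Re}\,\rho$ its real part in colour-flow components. We prove the following for the unpolarised tree-level patterns of energy-ordered soft gluons.

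1. *Two density matrices give the same patterns for every number of gluons if and only if they have the same real part. The pattern with $108\,m$ gluons, known on any open set of directions, already determines $\mathrm{Re}\,\rho$.*
2. *Linear growth is necessary. For $m\ge4$ there are two orthogonal real states whose patterns agree whenever there are fewer than $\lfloor m/2\rfloor$ gluons.*
3. *For three quark pairs, as in $qq'\to qq'b\bar b$, the patterns with one, two and three gluons determine exactly 10, 20 and 21 of the 21 parameters of $\mathrm{Re}\,\rho$, normalisation included.*

For unpolarised tree-level QCD processes $\rho$ is real, so the first statement gives the whole state.

In Section 2 we translate patterns into colour operators, derive the background patterns in closed form, and prove the third statement. Section 3 treats arbitrary processes and proves the first two. We conclude in Section 4.

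## 2 Hadronic Antenna Patterns for Higgs and QCD $b\bar b+2$ Jet Production

### 2.1 Patterns and Colour Operators

Let $V$ be the colour space of a list of partons and $\mathcal H\subset V$ its singlet subspace, on which $\rho$ acts. Let $V^+$ be the colour space with one more gluon. Emission from parton $i$ is the map $T_i=\sum_aT_i^a\otimes|a\rangle$ from $V$ to $V^+$. We define

$$
D_{ij}=T_i^\dagger T_j=T_i^aT_j^a,\qquad 
\Phi_{ij}(X)=T_i^\dagger XT_j+T_j^\dagger XT_i ,
\tag{2.1}
$$

where $X$ acts on $V^+$. The diagonal dipole $D_{ii}$ is the Casimir $C_i$, equal to $C_F$ or $N$.

For $\ell$ gluons with strongly decreasing energies, the pattern is the ratio of the radiative to the Born squared matrix element, with couplings removed. It is given by the standard iterated eikonal formula [14]

$$
\mathcal R_\ell=\mathrm{tr}\,\rho\,\mathcal E_1(\cdots\mathcal E_\ell(1)),\qquad
\mathcal E_s=-\sum_{i<j}[ij]_s\,\Phi_{ij},\qquad
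[ij]_s=\frac{p_i\cdot p_j}{(p_i\cdot k_s)(p_j\cdot k_s)} .
\tag{2.2}
$$

The sum in $\mathcal E_s$ runs over the hard partons and the first $s-1$ gluons. In particular $\mathcal R_1=-2\sum_{i<j}\langle D_{ij}\rangle[ij]$.

Define real vector spaces of operators by

$$
S_0(V)=\mathbb R\,1,\qquad S_\ell(V)=\mathrm{span}\{\Phi_{ij}(X):X\in S_{\ell-1}(V^+),\ \text{all } i,j\}.
\tag{2.3}
$$

Since $\Phi_{ii}(1)=2C_i$, induction gives $S_{\ell-1}\subset S_\ell$.

*Knowing $\mathcal R_\ell$ on an open set of directions is equivalent to knowing $\mathrm{tr}\,\rho X$ for all $X\in S_\ell(V)$.* To see this, use finite stereographic coordinates $z_i$ for the emitters and $w$ for the gluon. Up to a common factor,

$$
[ij]\propto\frac{|z_i-z_j|^2}{|w-z_i|^2\,|w-z_j|^2}.
\tag{2.4}
$$

A linear relation between antennae on an open set continues to independent $w$ and $\bar w$. Only $[ij]$ has a double residue at $w=z_i$, $\bar w=\bar z_j$, so the antennae are linearly independent. Applying this to $k_\ell,k_{\ell-1},\dots,k_1$ in turn isolates every term of (2.2). The terms with $i=j$ in (2.3) follow from colour conservation, $\sum_jT_j=0$ on singlets.

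Now write each gluon as a traceless $N\times N$ matrix. By the Fierz identity all the maps $T_i$ have real components. Every element of $S_\ell$ is therefore a real symmetric matrix, and *the patterns depend only on* $\mathrm{Re}\,\rho$.

We shall need the first two spaces explicitly:

$$
S_1=\mathrm{span}\{1,D_{ij}\},\qquad S_2=\mathrm{span}\{1,D_{ij},\{D_{ij},D_{hl}\}\}.
\tag{2.5}
$$

The second agrees with the known colour structure of double emission [9]. To derive it, note that for $i\neq j$

$$
\Phi_{ij}(X)=\{D_{ij},X\}\quad\text{if $X$ acts neither on $i$ nor on the emitted gluon.}
\tag{2.6}
$$

The identity $f^{abc}T^aT^b=\tfrac i2NT^c$ gives

$$
T_i^\dagger D_{ij}T_j=D_{ij}^2+\tfrac N2D_{ij}\qquad(i\ne j).
\tag{2.7}
$$

These two equations produce all the anticommutators. In the remaining cases either $i=j$ or the inner dipole involves the emitted gluon. These vanish or reduce to single dipoles by the same identity.

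### 2.2 Analytic Patterns for the QCD Backgrounds

Label the incoming partons $1,2$, the forward jets $3,4$, and the $b,\bar b$ by $5,6$. The signal has colour $\delta_{31}\delta_{42}\delta_{56}$, and [3]

$$
\mathcal R_1(H)=2C_F([13]+[24]+[56]).
\tag{2.8}
$$

For the background we let the jet rapidities grow at fixed transverse and central momenta, and use high-energy factorisation [15]. Put $n_{1,2}=(1,0,0,\pm1)$. The exchanged momenta become $q_1=\alpha n_1+q_{1\perp}$ and $q_2=\beta n_2+q_{2\perp}$. At leading power, and up to a colour-independent factor, the amplitude is

$$
t^a_{31}t^b_{42}\left[(t^at^b)_{56}\,\mathcal A+(t^bt^a)_{56}\,\mathcal B\right],\qquad
\mathcal A=a_1-a_3,\quad\mathcal B=a_2+a_3 .
\tag{2.9}
$$

With $\hat p=\gamma\cdot p$ and $M$ the $b\bar b$ mass,

$$
a_1=\frac{\bar u_5\,\hat n_1(\hat p_5-\hat q_1)\hat n_2\,v_6}{(p_5-q_1)^2},\qquad a_2=a_1|_{1\leftrightarrow2},\qquad a_3=\frac{2\,\bar u_5\hat Cv_6}{M^2},
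$$

$$
C=(q_2-q_1)_\perp+\Big(\alpha+\frac{q_1^2}{2\beta}\Big)n_1-\Big(\beta+\frac{q_2^2}{2\alpha}\Big)n_2 .
$$

In the outgoing convention $3,4,5$ are quarks and $1,2,6$ are antiquarks. For a quark and an antiquark,

$$
D_{ij}=\frac1{2N}-\frac N2P_{ij},
\tag{2.10}
$$

where $P_{ij}$ projects the pair on a singlet. The other six dipoles are fixed by the six equations $\sum_jD_{ij}=0$.

To find $\langle P_{ij}\rangle$ we contract the indices $i,j$ in (2.9), square, and divide by $N$ times the squared norm of (2.9). The contractions use $t^at^bt^a=-t^b/2N$ and

$$
t^at^b\otimes t^at^b=\frac{C_F}{2N}-\frac1N\,t^a\otimes t^a,\qquad
t^bt^a\otimes t^at^b=\frac{C_F}{2N}+\frac{N^2-2}{2N}\,t^a\otimes t^a .
$$

Let $u$, $v$, $c$ be the spin sums of $|\mathcal A|^2$, $|\mathcal B|^2$, $2\,\mathrm{Re}\,\mathcal A\mathcal B^*$, and put $\mathcal N=N^2[(N^2-1)(u+v)-c]$. Then

$$
\begin{aligned}
\langle P_{13}\rangle&=\langle P_{24}\rangle=0,\qquad \langle P_{56}\rangle=N^2(u+v+c)/\mathcal N,\\
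\langle P_{15}\rangle&=\langle P_{46}\rangle=[(N^2-1)^2u+v-(N^2-1)c]/\mathcal N,\\
\langle P_{23}\rangle&=[(N^4-3N^2+3)u+(N^2+3)v-(N^2-3)c]/\mathcal N .
\end{aligned}
\tag{2.11}
$$

Exchanging $u\leftrightarrow v$ in the last two lines gives $\langle P_{25}\rangle=\langle P_{36}\rangle$ and $\langle P_{14}\rangle$. This fixes the pattern for arbitrary central kinematics.

If $1$ and $3$ are gluons, $t^a_{31}$ is replaced by the adjoint generator. Within this antisymmetric octet each gluon carries half the total charge. Hence $\langle D_{13}\rangle=-N/2$, and the other correlators are the quark results averaged over $1\leftrightarrow3$. The same applies to $2$ and $4$, which covers the $qg$ and $gg$ channels.

The configuration of Ref. [3] has jets at rapidities $\pm\eta_{\rm jet}$, and in the forward limit

$$
q_{1,2}=(M/2,\,0,\,\mp E_T,\,\pm M/2),\qquad p_{5,6}=\tfrac M2(1,\pm1,0,0).
$$

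Put $j^\mu=\bar u_5\gamma^\mu v_6$ and $\Delta=M^2/2+E_T^2$. The Dirac equation gives $j^x=0$, $\bar u_5\gamma^0\gamma^z\gamma^xv_6=j^z$ and $\bar u_5\gamma^0\gamma^z\gamma^yv_6=0$. It follows that

$$
a_1=-a_2=-\frac{2E_Tj^y+Mj^z}{\Delta},\qquad
\mathcal A=-\mathcal B=\frac{4E_T^3\,(Mj^y-E_Tj^z)}{M^3\Delta}\neq0 .
$$

The background is thus in the pure state $f^{abc}t^a_{31}t^b_{42}t^c_{56}$, whatever the values of $E_T$ and $M$. Setting $u=v=-c/2$ in (2.11), we obtain

$$
\begin{aligned}
\mathcal R_1({\rm QCD})={}&\frac{N^2-2}{2N}\big([14]+[15]+[23]+[25]+[36]+[46]\big)\\
&+\frac1N\big([12]+[16]+[26]+[34]+[35]+[45]-[13]-[24]-[56]\big).
\end{aligned}
\tag{2.12}
$$

We can compare this, at large $\eta_{\rm jet}$, with three numerical findings of Ref. [3].

Near jet 3, choose a coordinate $\zeta$ with the beam at $0$, the jet at $1$ and the other partons at infinity. Then

$$
\frac{\mathcal R_1(H)}{\mathcal R_1({\rm QCD})}\to\frac{2C_F}{N(|\zeta|^2+|1-\zeta|^2)-1/N},
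$$

whose maximum is $2(N^2-1)/(N^2-2)$, at $\zeta=1/2$.

Deep in the gap, $k_T^2\mathcal R_1({\rm QCD})\to4N$, while $k_T^2\mathcal R_1(H)\simeq4C_F(e^{2(\eta_g-\eta_{\rm jet})}+4e^{-2\eta_g})$. The minimum ratio is $(4C_F/N)e^{-\eta_{\rm jet}}$.

Midway between the $b$ jets at $\eta_g=0$, we find $k_T^2\mathcal R_1({\rm QCD})\to4N-2/N$. The QCD $Z$ pattern of Ref. [3] tends to $4N+4C_F$ there.

| Ratio to the QCD background | Analytic, $N=3$ | Ref. [3], $\eta_{\rm jet}=4$ |
|---|---|---|
| Higgs, maximum near a jet | $16/7=2.29$ | 2.3 |
| Higgs, minimum in the gap | $\frac{16}9e^{-4}=0.033$ | 0.03 |
| QCD $Z$, between the $b$ jets | $26/17=1.53$ | about 1.5 |

### 2.3 Patterns with Two and Three Gluons

We now allow arbitrary kinematics and an arbitrary state of the three quark pairs. For $N\ge3$ the six colour flows $|\sigma\rangle$, labelled by permutations, form a basis of $\mathcal H$. Write $(\sigma,\tau)=|\sigma\rangle\langle\tau|+|\tau\rangle\langle\sigma|$. These operators form a basis of the real symmetric matrices. Six are diagonal, nine are even–odd, three are even–even and three are odd–odd. An even and an odd flow share exactly one colour line, while distinct flows of equal parity share none.

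**One gluon.** By (2.10) and colour conservation, $S_1$ is spanned on $\mathcal H$ by $1$ and the nine $P_{ij}$. If $\sigma,\tau$ are the two flows containing the line $ij$, then

$$
P_{ij}=\frac{N|\sigma\rangle\langle\sigma|+N|\tau\rangle\langle\tau|-(\sigma,\tau)}{N^2(N^2-1)} .
\tag{2.13}
$$

Each contains a different even–odd element, so the nine are independent. If $1$ were a combination of them, averaging over relabellings would give $\sum P_{ij}\propto1$. This is false, because $P_{ij}$ sends a flow without the line $ij$ to $1/N$ times a flow of opposite parity. The dimension is therefore 10.

**Two gluons.** The product of two disjoint projectors is $|\sigma\rangle\langle\sigma|/N^3$. With (2.13), this puts all 15 diagonal and even–odd elements in $S_2$. For overlapping projectors, let $i$ be a quark and let a prime denote exchange of the antiquarks $j$ and $l$. Then

$$
Y\equiv\{P_{ij},P_{il}\}=\frac{N(\sigma',\sigma)+N(\tau',\tau)-(\sigma',\tau)-(\tau',\sigma)}{N^3(N^2-1)} .
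\tag{2.14}
$$

The same form holds when an antiquark is shared. The new part of $Y$ is the sum of one even–even and one odd–odd element. Relabelling produces all nine such sums, which span five dimensions.

Let $f$ be the sum of the even–even coefficients of an operator minus the sum of its odd–odd coefficients. It vanishes on all the operators just listed. It also vanishes on $1$, because exchanging two quarks reverses its sign. Hence $S_2=\ker f$, of dimension 20.

**Three gluons.** Let $h\ne i$ be another quark. By (2.6), $\{P_{hl},Y\}\in S_3$. We evaluate $f(\{P_{hl},X\})$ on the basis elements $X$.

- A diagonal element gives only diagonal and even–odd terms, so the value is zero. The same holds for an even–odd element if either flow contains the line $hl$.
- Any other even–odd element gives an even–even and an odd–odd term with equal coefficients, so the value is again zero.
- For an equal-parity element, the value is $f(X)$ times the number of its two flows that contain $hl$.

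In (2.14) exactly one of $\sigma,\tau$ contains $hl$, and neither $\sigma'$ nor $\tau'$ does. Thus $f(\{P_{hl},Y\})\ne0$, and the dimension is 21. This proves statement 3.

As an application, consider the probability $F=\langle P_{13}P_{24}\rangle$ of finding the partons in the colour state of the Higgs signal. One gluon cannot determine it. The equal mixture of the three even flows and that of the three odd flows both have $\langle P_{ij}\rangle=(1+2/N^2)/3$ for every pair, so their one-gluon patterns coincide. Yet for $N=3$ they have $F=83/243$ and $F=1/9$ respectively. Two gluons determine it for any state:

$$
F=\frac1{N^4}-\frac2{N^3}\langle D_{13}+D_{24}\rangle+\frac4{N^2}\langle D_{13}D_{24}\rangle ,
\tag{2.15}
$$

and $4\langle D_{13}D_{24}\rangle$ is the coefficient of $[13]_1[24]_2$ in $\mathcal R_2$.

## 3 Hadronic Antenna Patterns for Arbitrary Hard Processes

Direct counting soon becomes impractical, so for general processes we construct the required operators. Fix a hard quark $q$. By a *word* we mean an ordered product of dipoles $D_{qp}$ with $p\neq q$. We first show that the patterns measure $W+W^\dagger$ for every word $W$, and then that short words span all operators on $\mathcal H$.

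### 3.1 Reabsorption of a Soft Gluon

Let $g$ be the extra gluon in $V^+$. The dipole $D_{qg}$ has three eigenvalues, $\lambda_0=-N/2$ and $\lambda_\pm=\pm1/2$, with projectors $P$ and $P_\pm$. In the first eigenspace the pair $qg$ carries the colour of a single quark. The map $\iota=T_q/\sqrt{C_F}$ is an isometry from $V$ onto this eigenspace, so $P=\iota\iota^\dagger$.

We claim that, for every list of partons containing $q$,

$$
X\in S_\ell(V)\quad\Longrightarrow\quad\iota X\iota^\dagger\in S_{\ell+2}(V^+).
\tag{3.1}
$$

For $\ell=0$ this follows from (2.5), since $P$ is quadratic in $D_{qg}$. For the induction step take $X=\Phi_{ij}(X')$ with $X'\in S_{\ell-1}$. Put $\tilde T_q^a=T_q^a+T_g^a$, and $\tilde T_p^a=T_p^a$ for the other partons of $V$. Invariance of $\iota$ means $\tilde T_p^a\iota=\iota T_p^a$. Therefore

$$
\iota\,\Phi_{ij}(X')\,\iota^\dagger=\tilde\Phi_{ij}(\iota X'\iota^\dagger),
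$$

where $\tilde\Phi_{ij}$ is built from the $\tilde T$ and is a sum of ordinary $\Phi$'s. By the induction hypothesis $\iota X'\iota^\dagger\in S_{\ell+1}$, which proves (3.1).

Now treat $g$ as an emitted gluon. Since $\iota^\dagger T_j=D_{qj}/\sqrt{C_F}$,

$$
C_F\,\Phi_{ij}(\iota X\iota^\dagger)=D_{qi}XD_{qj}+D_{qj}XD_{qi}.
$$

Recall that $D_{qq}$ is a constant. Thus, for any real linear combinations $L,L'$ of $1$ and the $D_{qp}$,

$$
X\in S_\ell(V)\quad\Longrightarrow\quad LXL'+L'XL\in S_{\ell+3}(V).
\tag{3.2}
$$

One gluon is emitted, and two more select the component in which it recombines with the quark.

### 3.2 Ordered Products of Dipoles

The operation (3.2) treats the amplitude and its conjugate alike at each step, as unpolarised emission must. To build a long word on one side only, we need a way to tell the two sides apart. We keep one gluon $g$ as a marker, with $qg$ in the eigenspace $P$ on one side and $P_\pm$ on the other. The idea is borrowed from the control qubit of the Hadamard test in quantum computation [16].

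If the process consists of a single $q\bar q$ pair there is nothing to prove. Otherwise choose a hard parton $r\ne q$ which is a gluon or a quark, and put $x=D_{qr}$. For a real combination of words $W$, define the following operators on $V^+$:

$$
Z_\pm(W)=\iota W\iota^\dagger\,x\,P_\pm,\qquad X_\pm(W)=Z_\pm(W)+Z_\pm(W)^\dagger .
\tag{3.3}
$$

**Preparing the marker.** Apply (3.2) on $V^+$ twice, first with $L=L'=D_{qg}-\lambda_\mp$, and then with $L=D_{qg}-\lambda_\pm$ and $L'=D_{qg}-\lambda_0$. Up to a non-zero constant, the result is the map

$$
\Pi_\pm(X)=PXP_\pm+P_\pm XP ,
$$

which therefore costs six gluons. Since $x\in S_1$, we have $X_\pm(1)=\Pi_\pm(x)\in S_7(V^+)$.

**Adding a dipole.** Apply (3.2) to $X_\pm(W)$ with $L=D_{qp}$ and $L'=D_{qg}-\lambda_0$. Because $L'Z_\pm=0$ and $Z_\pm L'=(\lambda_\pm-\lambda_0)Z_\pm$, the result is a non-zero multiple of

$$
D_{qp}Z_\pm(W)+\text{h.c.}
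$$

Applying $\Pi_\pm$ turns this into $PD_{qp}Z_\pm(W)+\text{h.c.}$ The identity $t^at^bt^a=-t^b/2N$ gives

$$
\iota^\dagger D_{qp}\,\iota=-\kappa D_{qp},\qquad\kappa=\frac1{N^2-1},
\tag{3.4}
$$

so we have obtained $-\kappa X_\pm(D_{qp}W)$. Each dipole thus costs nine gluons, and $X_\pm(W)\in S_{9n+7}(V^+)$ for words of length at most $n$.

**Removing the marker.** We use $P_++P_-=1-P$ and $(1-P)T_q=0$ to find

$$
\Phi_{qr}\big(X_+(W)+X_-(W)\big)=WB+(WB)^\dagger,\qquad B=T_q^\dagger\,x\,(1-P)\,T_r .
\tag{3.5}
$$

By (2.7) and (3.4),

$$
B=x^2+\tfrac N2x+\kappa x^2=(1+\kappa)\,x\,(x+C_F).
$$

The eigenvalues of $x$ are $-N/2$ and $\pm1/2$ if $r$ is a gluon, and $(\pm N-1)/2N$ if $r$ is a quark. For $N\ge3$ none equals $0$ or $-C_F$. Hence $B$ is invertible, and $B^{-1}$ is a real polynomial in $x$ of degree at most two. Replacing $W$ by $WB^{-1}$ in (3.5), we conclude that

$$
W+W^\dagger\in S_{9n+26}(V)\quad\text{for every word $W$ of length at most $n$.}
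\tag{3.6}
$$

### 3.3 Reconstruction of the Colour State

Choose an antiquark $\bar q$ and write $V=V_q\otimes V_{\bar q}\otimes V'$. If $V'$ contains no parton or just one gluon, $\mathcal H$ is one-dimensional. In all other cases $V'$ contains a singlet. We show that *words of length at most $3d+1$, with $d=4(m-1)$, span all operators on* $\mathcal H$.

First, every operator on $V'$ is a complex polynomial of degree at most $d$ in the charges $T_p^a$. For a quark or antiquark, degree one suffices. For a gluon, take rank-one nilpotent matrices $e,e'$. Then $(\mathrm{ad}\,e)^2y=-2\,\mathrm{tr}(ey)\,e$, and so

$$
(\mathrm{ad}\,e)^2(\mathrm{ad}\,e')^2\,y=4\,\mathrm{tr}(ee')\,\mathrm{tr}(e'y)\,e .
$$

Such matrices span the traceless matrices, and the pairs with $\mathrm{tr}(ee')\ne0$ are dense among all pairs. Degree four therefore suffices for each gluon.

Next, let $\mathfrak B$ be the algebra of invariant operators on $V_q\otimes V'$. An element $b\in\mathfrak B$ is an $N\times N$ matrix of such polynomials. After symmetrising the charges and averaging over the group, it is represented by an equivariant matrix-valued polynomial in the matrices $t^aT_p^a$, with the $T_p^a$ treated as commuting variables.

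Procesi's theorem [17] states that every conjugation-equivariant polynomial map from tuples of matrices to matrices is a linear combination of monomials multiplied by products of traces of monomials. Restoring the operator ordering changes such an expression only by an invariant operator of lower degree. By induction on the degree, $b$ is a combination of terms

$$
W_0\;\mathrm{tr}_q(W_1)\cdots\mathrm{tr}_q(W_s).
\tag{3.7}
$$

Here the $W_i$ are words not involving $\bar q$, of total length at most $d$, and $\mathrm{tr}_q$ is the trace over the colour of $q$. Since $\mathrm{tr}_qD_{qp}=0$, we may take $s\le d/2$.

Finally, let $E$ be the singlet projector of $q\bar q$, which is linear in $D_{q\bar q}$. It satisfies $EW_iE=\mathrm{tr}_q(W_i)E/N$. Multiplying (3.7) on the right by $E$ therefore gives

$$
N^s\,W_0EW_1E\cdots W_sE .
$$

This expression and its adjoint show that $bEb'$ is a combination of words of length at most $3d+1$, for any $b,b'\in\mathfrak B$.

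Now $\mathcal H$ is the multiplicity space of the fundamental representation in $V_q\otimes V'$. By Schur's lemma, $\mathfrak B$ acts on it as the full matrix algebra. The operators $bEb'$ span a two-sided ideal of that algebra. This ideal is non-zero because $V'$ contains a singlet, so it is the whole algebra, as claimed.

Words are real matrices. Taking real parts, any real symmetric operator on $\mathcal H$ is therefore a real combination of the operators $W+W^\dagger$, with $W$ of length at most $12m-11$. By (3.6) it is the restriction of an element of $S_{108m-73}\subset S_{108m}$. Together with Section 2.1, this proves statement 1.

### 3.4 The Number of Gluons Required

Let $m\ge4$ and $j=\lfloor m/2\rfloor$. Group the hard partons into $m$ units, each a gluon or a $q\bar q$ pair, so that each unit contains an adjoint representation. Let $K$ consist of $j$ units and $K'$ of the remaining $j$ or $j+1$.

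Let $R_j$ be the self-conjugate representation whose highest weight is $j$ times that of the adjoint. It occurs in a product of $j$ or $j+1$ adjoints, but not in a product of fewer. Both $K$ and $K'$ also contain singlets. We can thus choose real orthonormal states $|\psi_0\rangle,|\psi_1\rangle\in\mathcal H$, with both groups in singlets in the first and both in $R_j$ in the second.

An operator $X\in S_\ell$ is a polynomial of degree at most $2\ell$ in the hard charges. A monomial connecting $\psi_0$ to $\psi_1$ needs at least $j$ charges in $K$ and $j$ in $K'$. Hence $\langle\psi_1|X|\psi_0\rangle=0$ for $\ell<j$. The orthogonal states $(\psi_0\pm\psi_1)/\sqrt2$ then have identical patterns, which proves statement 2.

## 4 Conclusions

Antenna patterns were known to distinguish vector boson fusion from its backgrounds. We have shown that, for any process with a quark line, they distinguish every pair of colour states with different real parts, and that the number of gluons needed is proportional to the number of colour lines. For $qq'\to qq'b\bar b$, two gluons are necessary and sufficient to measure the weight of the Higgs colour state without a model of the background. Three are necessary and sufficient for all of $\mathrm{Re}\,\rho$. In the forward-jet limit the one-gluon patterns of the gluon-exchange backgrounds have simple closed forms.

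These results are exact in $N$, but they concern tree-level radiation at leading soft power from a specified set of partons. We have not treated purely gluonic processes, where charge conjugation hides further information, and we have not optimised the constant 108. We also make no claim about the statistical precision of a reconstruction, which will depend on higher orders, hadronisation and the underlying event. The two-gluon measurement (2.15) is the natural place to begin such a study.

## References

[1] Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller and S. I. Troyan, Rev. Mod. Phys. **60**, 373 (1988).

[2] R. K. Ellis, G. Marchesini and B. R. Webber, Nucl. Phys. **B286**, 643 (1987); J. R. Ellis, V. A. Khoze and W. J. Stirling, Z. Phys. **C75**, 287 (1997).

[3] V. A. Khoze, W. J. Stirling and P. H. Williams, hep-ph/0307292.

[4] J. R. Forshaw and M. Sjödahl, arXiv:0705.1504.

[5] Y. Hatta and T. Ueda, Nucl. Phys. **B962**, 115273 (2021).

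[6] T. Becher, P. Hager, M. Neubert, N. Schalch, J. Scholze and D. Schwienbacher, arXiv:2611.03407.

[7] J. R. Forshaw, S. Plätzer and F. Torre González, arXiv:2505.13183.

[8] S. Plätzer, M. Spannowsky and S. Williams, arXiv:2612.35011.

[9] S. Catani and M. Grazzini, Nucl. Phys. **B570**, 287 (2000).

[10] S. Catani, D. Colferai and A. Torrini, arXiv:1908.01616.

[11] A. Liu, Z. Liu and J. Zhang, arXiv:2612.24705; see also arXiv:2612.24707.

[12] J. Gallicchio and M. D. Schwartz, Phys. Rev. Lett. **105**, 022001 (2010).

[13] A. Buckley, G. Callea, A. J. Larkoski and S. Marzani, SciPost Phys. **9**, 026 (2020).

[14] A. Bassetto, M. Ciafaloni and G. Marchesini, Phys. Rept. **100**, 201 (1983).

[15] S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. **B366**, 135 (1991); J. C. Collins and R. K. Ellis, Nucl. Phys. **B360**, 3 (1991); V. S. Fadin and L. N. Lipatov, Nucl. Phys. **B477**, 767 (1996).

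[16] A. K. Ekert et al., Phys. Rev. Lett. **88**, 217901 (2002).

[17] C. Procesi, Adv. Math. **19**, 306 (1976).
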